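\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thmA}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coh}{Coh}
\renewcommand{\k}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\bL}{\mathbf L}

\begin{document}

\title[Cohomology of abelian extensions]
{Finite generation of cohomology for abelian extensions\\
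via twisted bar resolutions and flat covers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over an algebraically closed field of characteristic $p>0$, we show that every
finite dimensional abelian extension of Hopf algebras, split or not, has
finitely generated cohomology. The same holds for twisted Drinfeld doubles of
finite group schemes and for all finite group scheme-theoretical categories.
The general case is reduced to Negron's theorem on equivariant deformations by
a flat cover that splits the cocycle. For several infinitesimal families we
give a proof independent of that theorem, by finding permanent cycles on a
twisted bar resolution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Etingof and Ostrik~\cite{EO} conjectured that every finite tensor category, and
so every finite dimensional Hopf algebra, has finitely generated cohomology.
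For commutative Hopf algebras this is classical, and for cocommutative ones it
is the theorem of Friedlander and Suslin~\cite{FS}. The next class to consider
consists of the \emph{abelian extensions}, which have a commutative normal Hopf
subalgebra with cocommutative quotient. Friedlander and Negron~\cite{FN}
treated the Drinfeld doubles of Frobenius kernels, and Negron~\cite{Negron}
those of all finite group schemes. From this, Andruskiewitsch and
Natale~\cite{AN} deduced the conjecture for Hopf algebras that are Morita
equivalent to a \emph{split} abelian extension. Further results on smash
products are in~\cite{AJN}. These results leave open the case of an arbitrary
abelian extension, whose multiplication is twisted by a cocycle. That case is
the subject of this paper.

Theorems~\ref{thm:main1} and~\ref{thm:main2} below together give our main
result.

\begin{thmA}
Let $\k$ be an algebraically closed field of characteristic $p>0$. The
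following have finitely generated cohomology:
\begin{enumerate}
\item every Hopf algebra $H$ that is an extension
$\k\to\cO(\Gamma)\to H\to\k G\to\k$, where $\Gamma$ and $G$ are finite group
schemes; and
\item the twisted Drinfeld double $D^\omega(\Sigma)$ of every finite group
scheme $\Sigma$, for every $3$-cocycle $\omega$, and every finite group
scheme-theoretical category.
\end{enumerate}
\end{thmA}

In characteristic $0$ all of these are semisimple, so only positive
characteristic is of interest. Part~(2) with $\omega=1$ is the main result
of~\cite{Negron}.

In both parts the underlying algebra is a crossed product $K\#_\sigma\k G$ with
$K$ commutative. We study such algebras in two ways.

The first is modeled on work of Nguyen, Wang, and Witherspoon~\cite{NWW}. They
compare a Hopf algebra with a truncated polynomial ring through a spectral
sequence, and use a twisted tensor product resolution to show that the
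polynomial generators in degree~$2$ are permanent cycles. For us the truncated
polynomial ring is a normal subalgebra, and we look for permanent cycles among
the $p$-power powers of these generators. The twisted bar resolution of
Section~\ref{sec:bar} shows that each such power can support only one
differential. An ascending chain argument, in the manner of Golod~\cite{Golod}
and Wilkerson~\cite{Wilkerson}, shows that this differential is eventually
zero. The outcome is Theorem~\ref{thm:ascent}, which applies to augmented
algebras with no Hopf structure and needs no Steenrod operations. Combined
with~\cite{FS}, it proves the main theorem for the infinitesimal families
listed in Theorem~\ref{thm:infinitesimal}. These include the twisted doubles of
all Frobenius kernels of smooth groups and of all solvable infinitesimal groups.

The second method covers every case. In Section~\ref{sec:covers} we embed
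$K\#_\sigma\k G$ in an \emph{untwisted} smash product $R\#\k G$ that is free
over it. The algebra $R$ is cut out of a projective bundle, following the
classical idea of splitting a Brauer class on a Severi--Brauer variety. The
point is that this can be done at a fixed point of $G$, and with $R$ a finite
complete intersection. We then deform $R$ over a Hilbert scheme and apply
Negron's theorem on equivariant deformations, quoted as
Theorem~\ref{thm:negron}. Thus the general case of our main theorem depends on
that theorem in its full stated generality, and we have not been able to remove
this dependence. Remark~\ref{rem:dependence} says exactly where it enters.

\section{Settings}

Throughout, $\k$ is an algebraically closed field of characteristic $p>0$ and
$\ot=\ot_\k$. For a finite group scheme $G$, we write $\cO(G)$ for its
coordinate ring and $\k G=\cO(G)^*$ for its group algebra. A \emph{$G$-algebra}
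is a $\k G$-module algebra with a $G$-invariant augmentation $\varepsilon$. The
augmentation ideal of an algebra $A$ is $A^+$.

\subsection{Finiteness conditions}

Let $H$ be a finite dimensional augmented algebra. For a left $H$-module $M$,
the space $\coh^*(H,M)=\Ext^*_H(\k,M)$ is a right $\coh^*(H,\k)$-module. We say
that $H$ has \emph{finitely generated cohomology} if $\coh^*(H,\k)$ is a
finitely generated algebra and $\coh^*(H,M)$ is a finitely generated module for
every finite dimensional $M$. The definition for a finite tensor category is
the same, with the unit object in place of $\k$. We say that $H$ has
\emph{noetherian cohomology} if each such $\coh^*(H,M)$ is a noetherian module.
This implies the first condition, since a connected graded right noetherian
algebra is finitely generated.

We will use the following standard fact.

\begin{lemma}\label{lem:sub}
Let $H\subseteq H'$ be finite dimensional augmented algebras, with $H'$ free as
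a left $H$-module. If $H'$ has finitely generated (respectively, noetherian)
cohomology, then so does $H$.
\end{lemma}

\begin{proof}
By Shapiro's Lemma, $\coh^*(H,M)\cong\coh^*(H',\Hom_H(H',M))$ as right
$\coh^*(H',\k)$-modules, where the action on the left side is through
restriction. So $\coh^*(H,M)$ is finitely generated (respectively, noetherian)
over the image of $\coh^*(H',\k)$. Taking $M=\k$ shows also that
$\coh^*(H,\k)$ is a finitely generated algebra.
\end{proof}

\subsection{Crossed products and abelian extensions}\label{subsec:crossed}

Let $K$ be a finite dimensional commutative $G$-algebra. Let
$\sigma\in (K\ot\cO(G)\ot\cO(G))^\times$ be a normalized $2$-cocycle whose image
under the augmentation of $K$ is $1$. The \emph{crossed product}
$H=K\#_\sigma\k G$ is conveniently described on points. If $A$ is a commutative
$\k$-algebra, then each $g\in G(A)$ is a grouplike element of $\k G\ot A$. The
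elements $u_g=1\# g$ of $H\ot A$ satisfy
\begin{equation}\label{eqn:crossed}
u_g\,a=g(a)\,u_g,\qquad u_gu_h=\sigma(g,h)\,u_{gh}
\qquad (a\in K,\ g,h\in G(A)),
\end{equation}
and these relations determine the multiplication. The algebra $H$ is augmented
by $\varepsilon(a\# h)=\varepsilon(a)\varepsilon(h)$. All crossed products in
this paper are of this form.

Let $e$ be the primitive idempotent of $K$ with $\varepsilon(e)=1$. It is
$G$-invariant, hence central in $H$, and $\coh^*(H,M)=\coh^*(eH,eM)$. We may
therefore always replace $K$ by the local algebra $eK$.

Now let $\k\to\cO(\Gamma)\to H\to\k G\to\k$ be an abelian extension. It is
cleft~\cite{Schneider}, and the cleaving map may be normalized to preserve the
unit and counit. Hence
\[
H\cong\cO(\Gamma)\#_\sigma\k G
\]
as augmented algebras. The action of $G$ on the scheme $\Gamma$ fixes the
identity but need not be by group automorphisms. It is part of a matched pair:
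there is a finite group scheme $\Sigma=\Gamma\bowtie G$ containing $G$ such
that $\Gamma\cong\Sigma/G$ as pointed $G$-schemes~\cite{Masuoka,Takeuchi}. The
local factor of $\cO(\Gamma)$ is a truncated polynomial
ring~\cite[14.4]{Waterhouse}:
\begin{equation}\label{eqn:truncated}
\cO(\Gamma^0)\cong\k[x_1,\ldots,x_n]\big/\big(x_1^{p^{e_1}},\ldots,x_n^{p^{e_n}}\big),
\qquad e_i\geq1 .
\end{equation}

\subsection{Twisted Drinfeld doubles}\label{subsec:doubles}

Let $\Sigma$ be a finite group scheme and let $\omega\in\cO(\Sigma^3)^\times$ be
a normalized $3$-cocycle. Let $\Coh(\Sigma,\omega)$ be the tensor category of
finite dimensional $\cO(\Sigma)$-modules with associator $\omega$. A
\emph{finite group scheme-theoretical category} is a dual of some
$\Coh(\Sigma,\omega)$ with respect to an indecomposable exact module
category~\cite{Gelaki}.

The Drinfeld center of $\Coh(\Sigma,\omega)$ is the category of modules over
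the twisted double $D^\omega(\Sigma)$. It is computed as for finite
groups~\cite{DPR}, with $A$-valued points in place of group elements. As an
algebra,
\[
D^\omega(\Sigma)=\cO(\Sigma)\#_\sigma\k\Sigma,\qquad
\sigma(g,h)(x)=\frac{\omega(x,g,h)\,\omega(g,h,(gh)^{-1}xgh)}{\omega(g,g^{-1}xg,h)},
\]
where $\Sigma$ acts on itself by conjugation. Since $\omega$ is normalized,
$\sigma(g,h)(1)=1$. Thus $D^\omega(\Sigma)$ is a crossed product as in
Section~\ref{subsec:crossed}, and the unit object is the module $\k$ given by
its augmentation.

The next lemma is a case of an observation of Negron and Plavnik~\cite{NP}.

\begin{lemma}\label{lem:dual}
If $D^\omega(\Sigma)$ has finitely generated cohomology, then so does every
dual $\mathcal C$ of $\Coh(\Sigma,\omega)$.
\end{lemma}

\begin{proof}
By~\cite{EO}, the center of $\mathcal C$ is tensor equivalent to that of
$\Coh(\Sigma,\omega)$, and the forgetful functor from the center to
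$\mathcal C$ preserves projective objects. Its right adjoint $I$ is therefore
exact, and $\Ext^*_{\mathcal C}(\mathbf 1,M)\cong\coh^*(D^\omega(\Sigma),I(M))$.
Now argue as in Lemma~\ref{lem:sub}.
\end{proof}

\section{Twisted bar resolutions}\label{sec:bar}

In this section $H$ is a finite dimensional augmented algebra that is also a
left $\k G$-comodule algebra, with coaction $h\mapsto h_{-1}\ot h_0$. A
\emph{$G$-central subalgebra} of $H$ is a commutative local $G$-algebra $C$,
contained in the coinvariants of $H$, such that $H$ is a free left $C$-module
and
\begin{equation}\label{eqn:central}
hc=(h_{-1}\cdot c)\,h_0\qquad(h\in H,\ c\in C).
\end{equation}
Then $C^+H$ is a nilpotent ideal of $H$, and $L=H/C^+H$ is again an augmented
comodule algebra. If $V$ is a $G$-module and $N$ is an $L$-module, then
$V\ot N$ is an $L$-module via the coaction.

For example, let $H=K\#_\sigma\k G$ with $K$ local and with coaction
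$a\# h\mapsto h_{(1)}\ot (a\# h_{(2)})$. Any $G$-stable subalgebra $C$ of $K$
over which $K$ is free is $G$-central, and $L=(K/C^+K)\#_\sigma\k G$.

\subsection{The resolution construction}\label{subsec:construction}

Fix a $G$-central subalgebra $C$. Give $C^{\ot n}\ot H$ the twisted tensor
product multiplication
\[
(x\ot h)(x'\ot h')=x\,(h_{-1}\cdot x')\ot h_0h',
\]
where $G$ acts diagonally on $C^{\ot n}$. These spaces are the terms of the
simplicial bar construction computing $\Tor^C(\k,H)$. All faces and
degeneracies are algebra maps. For the inner faces this holds because $C$ is
commutative. For the last face, which multiplies the last factor of $C$ into
$H$, it follows from~\eqref{eqn:central} and the coinvariance of $C$.

The normalized chain complex $\bL$ of this simplicial algebra is thus a dg
algebra under the shuffle product, with $\bL_0=H$. As $H$ is free over $C$, the
map $\bL\to L$ is a quasi-isomorphism. So $\bL$ is a free resolution of $L$ as
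a right $H$-module, and restriction is an equivalence of derived categories
$\cD(L)\simeq\cD(\bL)$.

For an augmented commutative dg algebra $C'$, let $B(C')$ be its reduced bar
construction with the shuffle product. Put
\[
B=B(C),\qquad T_b=\coh_b(B)=\Tor^C_b(\k,\k).
\]
For any complex $N$ of $L$-modules we have $\bL\ot_HN=B\ot N$. In particular
$\bL\ot_H\k=B$. The action of $\bL$ on $B$ factors through the dg algebra map
\begin{equation}\label{eqn:toB}
\bL\longrightarrow B\#\k G,\qquad x\ot h\longmapsto x\# h_{-1}\,\varepsilon(h_0).
\end{equation}

Let $M$ be an $L$-module, and let $X$ be an object of $\cD(\bL)$ with homology
in nonnegative degrees. The truncations $X_{\geq b}$ give a first quadrant
spectral sequence, natural in $X$,
\[
E_2^{a,b}(X)=\Ext^a_L(\coh_b(X),M)\ \Longrightarrow\ \Hom_{\cD(\bL)}(X,M[a+b]).
\]
For $X=B$, adjunction turns this into the change of rings spectral sequence
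\begin{equation}\label{eqn:ss}
E_2^{a,b}=\Ext^a_L(T_b,M)\cong\coh^a\big(L,\coh^b(C,\k)\ot M\big)
\ \Longrightarrow\ \coh^{a+b}(H,M).
\end{equation}
When $M=\k$, its edge map to $E_2^{0,*}$ is restriction to $C$. We need two
kinds of operators on it.

\begin{lemma}\label{lem:operators}
The spectral sequence~\eqref{eqn:ss} has the following endomorphisms.
\begin{enumerate}
\item[(a)] For $\alpha\in\coh^m(L,\k)$, one of bidegree $(m,0)$. It is right
multiplication by $\alpha$ on $E_2$, and right multiplication by the inflation
of $\alpha$ on the abutment.
\item[(b)] For $z\in\coh^m(H,\k)$, one of bidegree $(0,m)$. It is induced on
$E_2$ by right multiplication by $z|_C$ on $\coh^*(C,\k)$, and it is right
multiplication by $z$ on the abutment.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The exact functor $N\mapsto\bL\ot_HN=B\ot N$ is filtered by the exact
subfunctors $B_{\geq b}\ot N$. The successive quotients are naturally
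quasi-isomorphic to $T_b[b]\ot N$. Apply these functors to the morphism
$\alpha:\k\to\k[m]$ of $\cD(L)$. The isomorphism in~\eqref{eqn:ss} is the
adjunction between $T_b\ot-$ and $T_b^*\ot-$, so it carries composition with
$T_b\ot\alpha$ to right multiplication by $\alpha$.

(b) Applying $\bL\ot_H-$ to $z$ gives a morphism $B\to B[m]$ in $\cD(\bL)$. On
underlying complexes this functor is $\k\ot^{\mathrm L}_C-$. So the induced map
$T_{b+m}\to T_b$ is dual to right multiplication by $z|_C$. Now use naturality
in $X$.
\end{proof}

\subsection{Linear algebras}

For a finite dimensional $G$-module $W$, let $\Lambda(W)$ be the exterior
algebra on $W$, placed in homological degree $1$, with zero differential. Then
$\Ext^*_{\Lambda(W)}(\k,\k)=\Sym(W^*)$, with $W^*$ in degree~$2$.

\begin{definition}\label{def:linear}
A finite dimensional commutative local $G$-algebra $C$ is \emph{linear} if
there are a $G$-module $W$ and maps of nonnegatively graded commutative dg
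$G$-algebras
\[
C\longleftarrow\widetilde C\longrightarrow\Lambda(W),
\]
the first a quasi-isomorphism, such that the resulting map
$\chi:\Sym(W^*)\to\coh^*(C,\k)$ makes $\coh^*(C,\k)$ a finitely generated right
module. We call $C$ \emph{polylinear} if $C=\k$, or if $C$ is free over a
linear $G$-subalgebra $C_1\neq\k$ and $C/C_1^+C$ is polylinear.
\end{definition}

Part (a) of the next lemma is a form of Gulliksen's theorem~\cite{Gulliksen}.

\begin{lemma}\label{lem:linear}
Let $C$ be a finite dimensional commutative local $G$-algebra.
\begin{enumerate}
\item[(a)] Suppose $C=P/(W)$, where $P$ is a regular commutative noetherian
$G$-algebra and $W\subset P^+$ is a $G$-submodule spanned by a regular
sequence. Then $C$ is linear.
\item[(b)] Suppose $G$ is infinitesimal of height at most $r$, and $C$ is a
truncated polynomial ring as in~\eqref{eqn:truncated} with all $e_i>r$. Then
$C$ is polylinear, for any action of $G$.
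\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\widetilde C=P\ot\Lambda(W)$ be the Koszul complex, and map it to
$\Lambda(W)=\widetilde C\ot_P\k$. The dg $\Lambda(W)$-module
$\RHom_{\widetilde C}(\Lambda(W),\k)\simeq\RHom_P(\k,\k)$ has finite
dimensional homology, so it is a finite extension of shifts of $\k$. Therefore
\[
\coh^*(C,\k)\cong\Ext^*_{\Lambda(W)}\big(\k,\RHom_{\widetilde C}(\Lambda(W),\k)\big)
\]
is finitely generated over $\Sym(W^*)$.

(b) The elements $t_i=x_i^{p^r}$ are $G$-invariant. They generate a truncated
polynomial ring $C_1$ with trivial action, which is linear by~(a), and $C$ is
free over $C_1$. Let $C_1\langle w_i,\tau_i\rangle$ be Tate's resolution of
$\k$ over $C_1$~\cite{Tate}. It has exterior variables $w_i$ and divided power
variables $\tau_i$, with
\[
dw_i=t_i,\qquad d\tau_i=t_i^{\,p^{e_i-r}-1}w_i .
\]
Then $\widetilde C=C\langle w_i,\tau_i\rangle$, with $G$ fixing the variables,
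is a dg $G$-algebra quasi-isomorphic to $C/C_1^+C$. Let $W$ be the span of the
$w_i$. Since $e_i>r$, killing $C^+$ and the positive divided powers of the
$\tau_i$ defines a dg $G$-algebra map $\widetilde C\to\Lambda(W)$. The
finiteness condition does not involve $G$. It follows from~(a) for the trivial
group, because the Koszul complex $\k[x_1,\ldots,x_n]\ot\Lambda(W)$ maps to
$\widetilde C$ compatibly with the maps to $C/C_1^+C$ and to $\Lambda(W)$. So
$C/C_1^+C$ is linear.
\end{proof}

\subsection{Permanent cycles}

We return to a $G$-central subalgebra $C$ of $H$. Write $W^{(j)}$ for the $j$th
Frobenius twist of $W$. Its dual is the subspace
$\{\xi^q\mid\xi\in W^*\}$ of $\Sym^q(W^*)$, where $q=p^j$.

\begin{lemma}\label{lem:tworows}
Assume $C$ is linear, and let $q=p^j$. There is a morphism $B\to X_q$ in
$\cD(\bL)$ with the following properties. The homology of $X_q$ is $\k$ in
degree $0$, is $W^{(j)}$ in degree $2q$, and is zero otherwise. The map induced
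in degree $2q$ is dual to the restriction of $\chi$ to $(W^{(j)})^*$.
\end{lemma}

\begin{proof}
Let $\operatorname{Div}(W)$ be the divided power algebra on $W$, with $W$ in
degree $2$. The symmetric tensors in $W^{\ot n}$, for $n\geq0$, are cycles in
$B(\Lambda(W))$. They form a subalgebra isomorphic to $\operatorname{Div}(W)$,
and its inclusion is a quasi-isomorphism.

Each $\xi^q$ is primitive in the dual Hopf algebra $\Sym(W^*)$. So the
projection $\operatorname{Div}^q(W)\to W^{(j)}$ vanishes on products of
elements of positive degree. It therefore defines an algebra map from
$\operatorname{Div}(W)$ to the square zero extension $\k\oplus W^{(j)}[2q]$. We
obtain maps of dg $G$-algebras
\[
B\ \xleftarrow{\ \sim\ }\ B(\widetilde C)\ \longrightarrow\ B(\Lambda(W))
\ \xleftarrow{\ \sim\ }\ \operatorname{Div}(W)\ \longrightarrow\ \k\oplus W^{(j)}[2q].
\]

Take smash products with $\k G$. Restriction along each of the two
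quasi-isomorphisms is an equivalence of derived categories that preserves
homology. Transporting the module $\k\oplus W^{(j)}[2q]$ along the diagram
gives an object $X_q$ of $\cD(B\#\k G)$. The diagram itself gives a morphism
$B\to X_q$ with the stated effect on homology. Finally, restrict
along~\eqref{eqn:toB}.
\end{proof}

\begin{prop}\label{prop:cycles}
Assume that $G$ is infinitesimal, $C$ is linear, and $\coh^*(L,\k)$ is right
noetherian. If $q$ is a sufficiently large power of $p$, then for each
$\xi\in W^*$ the class $\chi(\xi^q)$ is the restriction of an element of
$\coh^{2q}(H,\k)$.
\end{prop}

\begin{proof}
Consider~\eqref{eqn:ss} with $M=\k$. Its bottom row is
$E_s^{*,0}=\coh^*(L,\k)/I_s$, where $I_2\subseteq I_3\subseteq\cdots$. By
Lemma~\ref{lem:operators}(a), the $I_s$ are right ideals. Hence there is an
$s_0$ such that every differential $d_s$ into the bottom row vanishes for
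$s\geq s_0$.

Choose $q=p^j$ with $j$ at least the height of $G$ and with $2q+1\geq s_0$.
Then $W^{(j)}$ is a trivial $G$-module. So $\xi^q$ is an element of
$E_2^{0,2q}(X_q)$, and its image in $E_2^{0,2q}(B)$ is $\chi(\xi^q)$. The
spectral sequence of $X_q$ has only the rows $0$ and $2q$. By naturality,
$d_s(\chi(\xi^q))=0$ for $s\leq2q$. The last possible differential is
$d_{2q+1}$. It maps to the bottom row, so it vanishes by the choice of $q$.
Thus $\chi(\xi^q)$ is a permanent cycle.
\end{proof}

The last step follows the pattern of~\cite[Lemma~1.6]{FS}, with the operators
of Lemma~\ref{lem:operators} taking the place of a multiplicative structure.

\begin{thm}\label{thm:ascent}
Let $G$ be infinitesimal, and let $C$ be a polylinear $G$-central subalgebra of
$H$. If $L=H/C^+H$ has noetherian cohomology, then so does $H$.
\end{thm}

\begin{proof}
We may assume that $C$ is linear. Indeed, if $C_1$ is as in
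Definition~\ref{def:linear}, then $C_1$ is $G$-central in $H$ and $C/C_1^+C$ is
$G$-central in $H/C_1^+H$, so the general case follows by induction. Since
$C^+H$ is nilpotent, it suffices to show that $\coh^*(H,M)$ is noetherian for
each finite dimensional $L$-module $M$.

Let $\xi_1,\ldots,\xi_d$ be a basis of $W^*$. By Proposition~\ref{prop:cycles},
there are $q$ and $z_1,\ldots,z_d\in\coh^{2q}(H,\k)$ with
$z_i|_C=\chi(\xi_i^q)$. The polynomial ring $S=\k[\xi_1^q,\ldots,\xi_d^q]$ acts
on $\coh^*(C,\k)$ by $G$-module maps, and $\coh^*(C,\k)$ is finitely generated
over $S$. Filter $\coh^*(C,\k)$ by powers of the radical of $\k G$. Each of the
finitely many quotients is a finite direct sum of modules $V\ot N$, with $V$ a
simple $G$-module and $N$ a finitely generated graded $S$-module.

The ring $\coh^*(L,\k)\ot S$ is right noetherian by the Hilbert Basis Theorem,
and
\[
\coh^*(L,V\ot N\ot M)\cong\coh^*(L,V\ot M)\ot N
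\]
is finitely generated over it. By long exact sequences, the page $E_2$
of~\eqref{eqn:ss} is a noetherian module over $\coh^*(L,\k)\ot S$.

By Lemma~\ref{lem:operators}, the action of $\coh^*(L,\k)$ and of the $\xi_i^q$
extends to every page. So $E_\infty$ is a subquotient module of $E_2$, and is
noetherian. On the abutment these operators are right multiplications by
inflated classes and by the $z_i$. Hence a graded $\coh^*(H,\k)$-submodule of
$\coh^*(H,M)$ determines a submodule of $E_\infty$. The filtration is finite in
each degree, so strict inclusions are preserved. Therefore $\coh^*(H,M)$ is
noetherian.
\end{proof}

\section{Flat covers}\label{sec:covers}

In this section $G$ is an arbitrary finite group scheme.

\subsection{Splitting the cocycle}

\begin{prop}\label{prop:cover}
Let $H=K\#_\sigma\k G$, where $K$ is a local complete intersection. There is a
finite dimensional commutative local $G$-algebra $R$, also a complete
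intersection, and an embedding of augmented algebras $H\to R\#\k G$ under which
$R\#\k G$ is a free left $H$-module.
\end{prop}

\begin{proof}
We construct $R$ in three steps.\medskip

\noindent
\textbf{A projective bundle with a fixed point.}
Let $E=H$, viewed as a left $H$-module. It is free over $K$. Put
$\mathbf P=\Proj\Sym_K(E)$. For $g\in G(A)$, left multiplication by $u_g$ is a
$g$-semilinear automorphism of $E\ot A$. It extends to a graded ring
automorphism $\theta_g$ of $\Sym_K(E)\ot A$. By~\eqref{eqn:crossed},
\[
\theta_g\theta_h=\sigma(g,h)^n\,\theta_{gh}\quad\text{in degree }n .
\]
The two sides act in the same way on ratios of elements of equal degree. So $G$
acts on $\mathbf P$, compatibly with its action on $\Spec K$.

The augmentation $\varepsilon:E\to\k$ defines a $\k$-point $y$ of $\mathbf P$.
This point is fixed by $G$, since $\varepsilon(u_gx)=\varepsilon(x)$ for all
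$x\in E$. Let $O$ be the local ring of $\mathbf P$ at $y$. It is a localization
of a polynomial ring over $K$. Because $G$ is finite, $y$ has a $G$-stable
affine neighborhood. It follows that $O$ is a $G$-algebra and is finite over the
noetherian local ring $O^G$; see~\cite[\S12]{Mumford}.\medskip

\noindent
\textbf{The cocycle is a coboundary on $O$.}
Let $s$ be the element $1$ of $E$, in degree one. It does not vanish at $y$.
Define $c\in O\ot\cO(G)$ by
\[
c(g)=\theta_g(s)/s .
\]
Its value at $y$ is $\varepsilon(u_g)=1$, so $c$ is a unit. Moreover,
\[
g\big(c(h)\big)=\frac{\theta_g\theta_h(s)}{\theta_g(s)}
=\sigma(g,h)\,\frac{\theta_{gh}(s)}{\theta_g(s)} .
\]
That is,
\begin{equation}\label{eqn:coboundary}
c(g)\,g\big(c(h)\big)=\sigma(g,h)\,c(gh).
\end{equation}

\noindent
\textbf{A finite slice.}
Let $z_1,\ldots,z_m$ be a system of parameters of $O^G$, and hence of $O$. Put
$R=O/(z_1,\ldots,z_m)$. This is a finite dimensional local $G$-algebra. It is a
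complete intersection because $O$ is one. The $z_i$ form a system of
parameters, hence a regular sequence, in the regular local ring $O/K^+O$. Since
$O$ is flat over $K$, so is $R$~\cite[Corollary to Theorem~22.5]{Matsumura}.
Thus $R$ is a free $K$-module.

The crossed product $R\#_\sigma\k G\cong H\ot_KR$ contains $H$ and is a free
left $H$-module. By~\eqref{eqn:coboundary}, the assignment
$a\,u_g\mapsto a\,c(g)\,g$ for $a\in R$ is an algebra isomorphism
$R\#_\sigma\k G\to R\#\k G$. It preserves augmentations because $c$ takes the
value $1$ at $y$.
\end{proof}

\subsection{Deforming a complete intersection}

We recall a definition from~\cite{AJN,Negron}. An \emph{equivariant deformation
sequence} for a finite dimensional $G$-algebra $R$ is a pair of maps of
$G$-algebras $Z\hookrightarrow Q\twoheadrightarrow R$ such that:
\begin{itemize}
\item $Z$ is smooth, finitely generated, and central in $Q$;
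\item $Q$ is finitely generated and flat as a $Z$-module, and has finite global
dimension;
\item the kernel of $Q\to R$ is $QZ^+$.
\end{itemize}
In~\cite{Negron} such sequences come from embeddings of group schemes. The
algebra $R$ of Proposition~\ref{prop:cover} has no group structure, so we use
the Hilbert scheme instead.

\begin{lemma}\label{lem:hilb}
Let $R$ be a finite dimensional commutative local $G$-algebra that is a
complete intersection. Then $R$ admits an equivariant deformation sequence.
\end{lemma}

\begin{proof}
The surjection $\Sym(R^+)\to R$ embeds $Y=\Spec R$ equivariantly in a linear
representation $\mathbb A^n$ of $G$, with support at the origin. Let
$\mathcal H$ be the Hilbert scheme of closed subschemes of $\mathbb A^n$ of
length $\dim R$, and let $\mathcal Y\subset\mathcal H\times\mathbb A^n$ be the
universal family. Then $\mathcal H$ is quasi-projective, and
$\mathcal Y\to\mathcal H$ is finite, flat, and $G$-equivariant. The points
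$[Y]$ and $([Y],0)$ are fixed by $G$.

We claim that $\mathcal H$ and $\mathcal Y$ are smooth at these points. Write
$R=\k[[t_1,\ldots,t_n]]/(f_1,\ldots,f_n)$ for a regular sequence $(f_i)$, and
let $A$ be an artinian local $\k$-algebra with residue field $\k$. The
$A$-points of $\mathcal H$ centered at $[Y]$ are the quotients
$A[[t_1,\ldots,t_n]]/(F_1,\ldots,F_n)$, where the $F_i$ are arbitrary lifts of
the $f_i$. These points lift along any surjection $A'\to A$ of such algebras.
An $A$-point of $\mathcal Y$ centered at $([Y],0)$ is such a quotient together
with an element $a\in(A^+)^n$ at which all $F_i$ vanish. To lift it, choose
lifts $F_i'$ and $a'$, and replace $F_i'$ by $F_i'-F_i'(a')$. This proves the
claim.

The map $\mathcal Y\to\mathcal H$ is finite and has only one point over $[Y]$.
So $[Y]$ has an affine open neighborhood $U$ such that $U$ and its preimage
$\mathcal Y_U$ are smooth. After intersecting the translates of $U$ by the
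finite group $G(\k)$, we may assume that $U$ is $G$-stable. Take $Z=\cO(U)$ and
$Q=\cO(\mathcal Y_U)$, augmented at the two fixed points.
\end{proof}

\section{Finite generation of some cohomology rings}

We now apply Sections~\ref{sec:bar} and~\ref{sec:covers} to the algebras of
Sections~\ref{subsec:crossed} and~\ref{subsec:doubles}.

\subsection{Cohomology of some infinitesimal families}

The only outside finite generation result needed here is that $\k G$ has
noetherian cohomology~\cite[Theorem~1.1]{FS}.

\begin{thm}\label{thm:infinitesimal}
Let $G$ be an infinitesimal group scheme, and let $H$ be an abelian extension
of $\k G$ by $\cO(\Gamma)$. Put $\Sigma=\Gamma\bowtie G$. Assume one of the
following:
\begin{enumerate}
\item[(a)] $\Sigma^0$ is solvable;
\item[(b)] $\Sigma^0$ is a Frobenius kernel of a smooth algebraic group;
\item[(c)] each exponent $e_i$ in~\eqref{eqn:truncated} exceeds the height of
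$G$.
\end{enumerate}
Then $H$ has finitely generated cohomology. So do $D^\omega(\Sigma)$ and all
duals of $\Coh(\Sigma,\omega)$, for any infinitesimal group scheme $\Sigma$
satisfying \textup{(a)} or \textup{(b)} and any $\omega$.
\end{thm}

\begin{proof}
If $K$ is polylinear, then $K\#_\sigma\k G$ has noetherian cohomology. This
follows from Theorem~\ref{thm:ascent} with $C=K$ and $L=\k G$. Case~(c) now
follows from Lemma~\ref{lem:linear}(b).

For cases (a) and (b), let $G$ act on $\Sigma^0$ by conjugation. The faithfully
flat map $\Sigma^0\to\Sigma^0/G\cong\Gamma^0$ is $G$-equivariant. So
$\cO(\Sigma^0)\#_\sigma\k G$ contains $\cO(\Gamma^0)\#_\sigma\k G$ and is free
over it. By Lemma~\ref{lem:sub}, it suffices to show that $\cO(\Sigma^0)$ is
polylinear. Taking $G=\Sigma$, this will also prove the last statement, by
Lemma~\ref{lem:dual}.

In case (a), start with the derived series of $\Sigma^0$. Refine it by the
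Frobenius kernels and multiplicative parts of its factors, and by the images of
the iterated Verschiebung. We obtain a series of normal subgroups of $\Sigma^0$
in which each factor is $\mu_p^n$ or $\alpha_p^n$ for some $n$. If
$N'\subset N$ are consecutive terms, then $\cO(N)$ is free over $\cO(N/N')$
with fiber $\cO(N')$. So it is enough to check that each $\cO(N/N')$ is linear.
The automorphism group scheme of $\mu_p^n$ is \'etale, so $G$ acts trivially on
such a factor. The automorphism group scheme of $\alpha_p^n$ is
$\mathrm{GL}_n$, so its coordinate ring is $\Sym(V)/(V^{(1)})$ for a $G$-module
$V$. Lemma~\ref{lem:linear}(a) applies to both.

In case (b), let $\Sigma^0$ be the $r$th Frobenius kernel of $\mathbb G$, and
let $P$ be the local ring of $\mathbb G$ at the identity. Let $W$ be spanned by
the $p^r$th powers of a regular system of parameters of $P$. These powers are
$G$-invariant because $G$ has height at most $r$. Hence
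$\cO(\Sigma^0)=P/(W)$ is linear by Lemma~\ref{lem:linear}(a).
\end{proof}

\begin{remark}
Theorem~\ref{thm:ascent} does not require the quotient to be cocommutative. Let
$H$ be any finite dimensional Hopf algebra with a commutative local normal Hopf
subalgebra $C$. Suppose the adjoint action of $H$ on $C$ factors through a Hopf
algebra map $H/C^+H\to\k G$, with $G$ infinitesimal, and that $C$ is
polylinear. Then $C$ is $G$-central, and finite generation passes from $H/C^+H$
to $H$.
\end{remark}

\subsection{Cohomology of abelian extensions and twisted doubles}

For the general case we use the following theorem. It is due to
Negron~\cite{Negron}, and we quote it in the form given
in~\cite[Section~4]{AJN}.

\begin{thm}\label{thm:negron}
Let $G$ be a finite group scheme, and let $R$ be a finite dimensional augmented
$\k G$-module algebra that admits an equivariant deformation sequence. Then
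$R\#\k G$ has finitely generated cohomology.
\end{thm}

\begin{prop}\label{prop:crossed}
Let $G$ be a finite group scheme, and let $K$ be a finite dimensional
commutative $G$-algebra whose local factor at $\varepsilon$ is a complete
intersection. Then every crossed product $K\#_\sigma\k G$ has finitely
generated cohomology.
\end{prop}

\begin{proof}
By Section~\ref{subsec:crossed}, we may assume that $K$ is local. Let $R$ be as
in Proposition~\ref{prop:cover}. By Lemma~\ref{lem:hilb} and
Theorem~\ref{thm:negron}, $R\#\k G$ has finitely generated cohomology. Now
apply Lemma~\ref{lem:sub}.
\end{proof}

\begin{thm}\label{thm:main1}
Every finite dimensional abelian extension of Hopf algebras over $\k$ has
finitely generated cohomology.
\end{thm}

\begin{proof}
Such a Hopf algebra is a crossed product $\cO(\Gamma)\#_\sigma\k G$, and
$\cO(\Gamma^0)$ is a complete intersection by~\eqref{eqn:truncated}. Apply
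Proposition~\ref{prop:crossed}.
\end{proof}

\begin{thm}\label{thm:main2}
For every finite group scheme $\Sigma$ and every $3$-cocycle $\omega$, the
twisted double $D^\omega(\Sigma)$ has finitely generated cohomology. So does
every finite group scheme-theoretical category.
\end{thm}

\begin{proof}
By Section~\ref{subsec:doubles}, Proposition~\ref{prop:crossed} applies to
$D^\omega(\Sigma)$. The second statement follows from Lemma~\ref{lem:dual}.
\end{proof}

\begin{remark}\label{rem:dependence}
Theorem~\ref{thm:negron} is quoted and not reproved here. It is used only for
Proposition~\ref{prop:crossed} and Theorems~\ref{thm:main1}
and~\ref{thm:main2}. Those results need it as stated, with no assumption that
$G$ acts linearly on the base $Z$.

The nonlinear case is not a routine extension of the linear one, since
$\k\ot^{\mathrm L}_Z\k$ need not be equivariantly formal. For example, let
$p=2$, and let $\mathbb Z/2$ act on $Z=\k[x,x',z]$ by $x\leftrightarrow x'$ and
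$z\mapsto z+xx'$. Put $V=Z^+/(Z^+)^2$. The extension class of
$\k\ot^{\mathrm L}_Z\k$ in $\Ext^2_G(V,\Lambda^2V)$ is the Yoneda product of
the class of $Z^+/(Z^+)^3$ with that of $\Lambda^2V\to V\ot V\to\Sym^2V$, and
it is nonzero. So the Koszul complex argument of Lemma~\ref{lem:linear}(a) does
not carry over to such a base. Sections~\ref{sec:bar} and~\ref{sec:covers} and
Theorem~\ref{thm:infinitesimal} are independent of Theorem~\ref{thm:negron}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AJN} N.~Andruskiewitsch, D.~Jaklitsch, V.~C.~Nguyen, A.~Oswald,
J.~Plavnik, A.~V.~Shepler, and X.~Wang, \emph{On the finite generation of the
cohomology of bosonizations}, arXiv:2506.05267.

\bibitem{AN} N.~Andruskiewitsch and S.~Natale, \emph{On the finite generation
of the cohomology of abelian extensions of Hopf algebras}, Doc.\ Math.

\bibitem{DPR} R.~Dijkgraaf, V.~Pasquier, and P.~Roche, \emph{Quasi Hopf
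algebras, group cohomology and orbifold models}, Nuclear Phys.\ B Proc.\
Suppl.\ 18B (1990), 60--72.

\bibitem{EO} P.~Etingof and V.~Ostrik, \emph{Finite tensor categories}, Mosc.\
Math.\ J.\ 4 (2004), 627--654.

\bibitem{FN} E.~M.~Friedlander and C.~Negron, \emph{Cohomology for Drinfeld
doubles of some infinitesimal group schemes}, Algebra Number Theory 12 (2018),
1281--1309.

\bibitem{FS} E.~M.~Friedlander and A.~Suslin, \emph{Cohomology of finite group
schemes over a field}, Invent.\ Math.\ 127 (1997), 209--270.

\bibitem{Gelaki} S.~Gelaki, \emph{Module categories over affine group schemes},
Quantum Topol.\ 6 (2015), 1--37.

\bibitem{Golod} E.~Golod, \emph{The cohomology ring of a finite $p$-group},
Dokl.\ Akad.\ Nauk SSSR 125 (1959), 703--706.

\bibitem{Gulliksen} T.~H.~Gulliksen, \emph{A change of ring theorem with
applications to Poincar\'e series and intersection multiplicity}, Math.\
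Scand.\ 34 (1974), 167--183.

\bibitem{Masuoka} A.~Masuoka, \emph{Hopf algebra extensions and cohomology},
New Directions in Hopf Algebras, MSRI Publ.\ 43, Cambridge Univ.\ Press, 2002,
167--209.

\bibitem{Matsumura} H.~Matsumura, \emph{Commutative Ring Theory}, Cambridge
Univ.\ Press, 1986.

\bibitem{Mumford} D.~Mumford, \emph{Abelian Varieties}, Oxford Univ.\ Press,
1970.

\bibitem{Negron} C.~Negron, \emph{Finite generation of cohomology for Drinfeld
doubles of finite group schemes}, Selecta Math.\ 27 (2021).

\bibitem{NP} C.~Negron and J.~Plavnik, \emph{Cohomology of finite tensor
categories: duality and Drinfeld centers}, Trans.\ Amer.\ Math.\ Soc.\ 375
(2022), 2069--2112.

\bibitem{NWW} V.~C.~Nguyen, X.~Wang, and S.~Witherspoon, \emph{Finite
generation of some cohomology rings via twisted tensor product and Anick
resolutions}, J.\ Pure Appl.\ Algebra 223 (2019), 316--339.

\bibitem{Schneider} H.-J.~Schneider, \emph{Normal basis and transitivity of
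crossed products for Hopf algebras}, J.\ Algebra 152 (1992), 289--312.

\bibitem{Takeuchi} M.~Takeuchi, \emph{Matched pairs of groups and bismash
products of Hopf algebras}, Comm.\ Algebra 9 (1981), 841--882.

\bibitem{Tate} J.~Tate, \emph{Homology of Noetherian rings and local rings},
Illinois J.\ Math.\ 1 (1957), 14--27.

\bibitem{Waterhouse} W.~C.~Waterhouse, \emph{Introduction to Affine Group
Schemes}, Springer, 1979.

\bibitem{Wilkerson} C.~Wilkerson, \emph{The cohomology algebras of finite
dimensional Hopf algebras}, Trans.\ Amer.\ Math.\ Soc.\ 264 (1981), 137--150.

\end{thebibliography}

\end{document}
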